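\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Linearized polynomials determining\\ the minimum number of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $q$-polynomial over $\F_{q^n}$ which is not linear over a larger field determines at least $q^{n-1}+1$ directions. For every $n$ and every $q>2$ we find all polynomials attaining this bound. Besides two known constructions there are exactly three further families, all with $n$ even. The first step is an inverse theorem, valid for all $q$: a polynomial determining few directions is a multiple of a self-adjoint one, or it comes from an intermediate field. An example shows that the classification does not extend to $q=2$.
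\end{abstract}

\section{Introduction}

Throughout, $q$ is a prime power and $n\geq 2$. For $d\mid n$ we write $\Tr_{q^n/q^d}$ for the trace from $\F_{q^n}$ to $\F_{q^d}$, and $\Tr$ for $\Tr_{q^n/q}$. The $\F_q$-linear maps of $\F_{q^n}$ are given by the \emph{$q$-polynomials}
\[f(x)=\sum_{i=0}^{n-1}a_ix^{q^i},\qquad a_i\in\F_{q^n}.\]
The adjoint $\hat f$ is defined by $\Tr(xf(y))=\Tr(y\hat f(x))$, and $f$ is \emph{self-adjoint} if $f=\hat f$. The directions determined by the graph $\cG_f=\{(x,f(x))\colon x\in\F_{q^n}\}$ form the set
\[Im\,(f(x)/x)=\{f(x)/x\colon x\in\F_{q^n}^*\}.\]
The role of $q$-polynomials in the direction problem is explained by the following theorem.

\begin{theorem}[\cite{BBBSSz,Ball}]
\label{directions}
Let $f\colon\F_Q\to\F_Q$ be a function with $f(0)=0$ whose graph determines $N>1$ directions. Let $s$ be the largest power of the characteristic such that every line with a determined direction meets the graph in a multiple of $s$ points. Then either $s=1$ and $N\geq (Q+3)/2$, or $\F_s$ is a subfield of $\F_Q$ and
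\[Q/s+1\leq N\leq (Q-1)/(s-1).\]
If $s>2$, then $f$ is $\F_s$-linear.
\end{theorem}

The functions with $N=(Q+3)/2$ were found by Lov\'asz and Schrijver \cite{LS} for $Q$ prime and by Csajb\'ok \cite{Cs} in general. Here we determine the functions attaining the other lower bound, $N=Q/s+1$, whenever $s>2$. This amounts to classifying the $q$-polynomials with
\begin{equation}
\label{start}
|Im\,(f(x)/x)|=q^{n-1}+1.
\end{equation}
Csajb\'ok, Marino and Polverino \cite[Open problem 3]{CMP} asked for such a classification, at least for small $n$, and for new examples.

The classical solution of \eqref{start} is $\Tr(x)$. Further solutions are due to Lunardon and Polverino \cite{LP}, and all of these belong to a family of Jena and Van de Voorde \cite{JV}, which is (I) below. Napolitano, Polverino, Santonastaso and Zullo \cite{NPSZ} lifted solutions from intermediate fields, which gives (II). They also classified some solutions having two points of complementary weights. For $n\leq5$ complete answers follow from \cite{BP,DV,JV}. Our main result holds for every $n$.

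\begin{theorem}
\label{main}
Let $q>2$. A $q$-polynomial $f$ over $\F_{q^n}$ satisfies \eqref{start} if and only if an element of $\mathrm{GL}(2,q^n)$ maps $\cG_f$ to one of the following subspaces.
\begin{enumerate}[\rm(I)]
\item $\la1,\lambda,\ldots,\lambda^{t-1}\ra_{\F_q}\times\la1,\lambda,\ldots,\lambda^{n-t-1}\ra_{\F_q}$, where $\F_q(\lambda)=\F_{q^n}$ and $0<t<n$.
\item The graph of $h\circ\Tr_{q^n/q^d}$, where $d\mid n$, $1<d<n$, and $h$ is a non-invertible $q$-polynomial over $\F_{q^d}$ determining $q^{d-1}+1$ directions.
\item For even $n\geq6$, the graph of a self-adjoint polynomial $\sum b_ix^{q^i}$ of rank $3$ such that $\sum_{i\ \mathrm{odd}}b_ix^{q^i}$ has rank $4$.
\item For $n=2d$ with $d\geq5$ odd,
\[\{(x+u\xi,\,y+v\xi)\colon x,y\in\F_{q^d},\ u,v\in\F_q,\ \tr x=\beta v,\ \tr y=0\}.\]
Here $\tr=\Tr_{q^d/q}$, $\beta\in\F_q$, $\xi\in\F_{q^n}\setminus\F_{q^d}$, $\Tr(\xi)=0$, and exactly one of $\beta$ and $\Tr_{q^n/q^2}(\xi)$ is zero.
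\item For $q$ even and $n=2d$ with $d\geq4$ even,
\[\{(x+(\tr y)^q\xi,\,y+v\xi)\colon x,y\in\F_{q^d},\ v\in\F_q,\ \tr x\in\F_q\}.\]
Here $\tr=\Tr_{q^d/q^2}$, $\xi\in\F_{q^n}\setminus\F_{q^d}$ and $\Tr_{q^n/q^2}(\xi)=0$.
\end{enumerate}
\end{theorem}

The theorem applies again to $h$ in (II), so every solution arises from (I), (III), (IV) or (V) by repeated lifting. We do not classify the solutions for $q=2$, where the list is incomplete (Proposition \ref{binary}).

The proof begins by showing that every solution of \eqref{start} has a self-adjoint multiple. In the absence of intermediate fields this remains true well above the minimum.

\begin{theorem}
\label{gap}
Let $q$ be arbitrary, $n\geq3$, and let $f$ be a $q$-polynomial over $\F_{q^n}$ with maximum field of linearity $\F_q$. If
\[|Im\,(f(x)/x)|\leq q^{n-1}+q^{n-2}-(q^{n-3}+\cdots+q),\]
then one of the following holds.
\begin{enumerate}[\rm(a)]
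\item $cf$ is self-adjoint for some $c\in\F_{q^n}^*$.
\item For some $d\mid n$ with $1<d<n$, one of $f$ and $\hat f$ is the sum of an $\F_{q^d}$-linear map and a map with values in a one-dimensional $\F_{q^d}$-subspace.
\end{enumerate}
If $n$ is odd and {\rm(a)} holds, then $|Im\,(f(x)/x)|\leq q^{n-1}+q^{n-3}+\cdots+q^2+1$.
\end{theorem}

For $n$ an odd prime and $q$ large, this excludes all but a proportion $O(1/q)$ of the interval in Theorem \ref{directions}; compare \cite[Open problem 6]{CMP}.

In Section \ref{prel} we attach to a subspace some multilinear forms which vanish at its points of high weight. The simplest of them is the determinant studied by Pepe \cite{Pepe}. Section \ref{selfadj} contains a counting identity for self-adjoint polynomials and the proof of Theorem \ref{gap}. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{new} we show that the last three families are not covered by the first two.

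\section{Background and preliminary results}
\label{prel}

Put $\LL=\F_{q^n}$ and let $\Omega$ be its algebraic closure. Write $[j]=[j]_q=(q^j-1)/(q-1)$ for $j\geq0$, and $[j]=0$ for $j<0$. We regard the points of $\PG(1,q^n)$ as subspaces of $\LL^2$.

Let $U$ be an $\F_q$-subspace of $\LL^2$ of dimension $k\leq n$. The \emph{weight} of a point $P$ is $w(P)=\dim_{\F_q}(P\cap U)$, and the \emph{linear set} $L_U$ consists of the points of positive weight. Put $\delta(U)=\sum_P[w(P)-1]$. Since $\sum_P[w(P)]=[k]$, we have
\begin{equation}
\label{size}
|L_U|=[k]-q\,\delta(U),\qquad |\{P\colon w(P)=1\}|\geq[k]-(q+1)\delta(U).
\end{equation}
We call $U$ \emph{extremal} if $k=n$ and $|L_U|=q^{n-1}+1$, that is, $\delta(U)=[n-2]$. Thus \eqref{start} says that $\cG_f$ is extremal. We call $U$ \emph{strictly $\F_q$-linear} if it is not a subspace over a larger subfield of $\LL$. This holds whenever there is a point of weight one.

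Orthogonality refers to the alternating form $\Tr\det(u,v)$ on $\LL^2$. A subspace $W$ is \emph{isotropic} if $W\subseteq W^\perp$, and \emph{Lagrangian} if $W=W^\perp$. Points are Lagrangian and $\cG_f^\perp=\cG_{\hat f}$, so $\cG_f$ and $\cG_{\hat f}$ have the same weights. For subspaces over an intermediate field $K$, the form $\Tr_{\LL/K}\det$ gives the same orthogonality. Hence all our results can be applied with $K$ in place of $\F_q$.

Embed $\LL^2$ in $\bigoplus_{i\in\Z_n}\Omega^2$ by $u\mapsto(u^{q^i})_i$, where powers are taken coordinatewise. Its image is the fixed space of the semilinear map $\sigma$ with $(\sigma v)_{i+1}=v_i^q$. The $\Omega$-span $E=E_U$ of $U$ has dimension $k$, and every $\sigma$-invariant subspace is the span of its fixed vectors. For $X\subseteq\Z_n$ let $E(X)$ be the space of vectors of $E$ supported in $X$.

Let $x_i,z_i$ be the coordinates of the $i$-th summand, viewed as functionals on $E$. For a pair of variables $Y=(S,T)$ put
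\[\phi_i(Y)=Sz_i-Tx_i,\qquad \omega_i=x_i\wedge z_i,\qquad \Pi_X=\la x_i,z_i\colon i\in X\ra_\Omega.\]
Then $\dim\Pi_X=k-\dim E(X^c)$, and $\sum\omega_i$ extends $\Tr\det$. On $U$ we have $\phi_i(u^{q^i})=\det(u,\cdot)^{q^i}$. If $u$ spans a point $P$, these functionals lie in the annihilator of $P\cap U$. By Moore's determinant, any $k-w(P)$ consecutive ones form a basis of this annihilator.

If $\Delta(Y_0,\ldots,Y_{m-1})$ is homogeneous in each pair $Y_i$, define the binary form
\[\Delta^\flat(Y)=\Delta(Y,Y^q,\ldots,Y^{q^{m-1}}).\]
When all degrees are less than $q$, distinct monomials remain distinct, by the uniqueness of expansions in base $q$. (This device is also used in \cite{Sz}.) We identify $\bigwedge^kE^*$ with $\Omega$. The case $j=0$ of the next lemma goes back to \cite{Pepe}.

\begin{lemma}
\label{vanish}
Let $m=k-2j\geq0$ and
\[\Delta=\omega_{i_1}\wedge\cdots\wedge\omega_{i_j}\wedge\phi_0(Y_0)\wedge\cdots\wedge\phi_{m-1}(Y_{m-1}).\]
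Then $\Delta^\flat$, which has degree $[m]$, vanishes at each point $P$ to order at least $[w(P)-j]$.
\end{lemma}
\begin{proof}
Let $u$ span $P$ and substitute $Y=u+tv$. Then $\phi_i(Y^{q^i})=\phi_i(u^{q^i})+t^{q^i}\phi_i(v^{q^i})$, and each $\omega_i$ is divisible by $\phi_i(u^{q^i})$. A non-zero term of the expansion has at most $k-w(P)$ factors annihilating $P\cap U$. So it contains $t^{q^i}$ for at least $w(P)-j$ different indices $i$.
\end{proof}

For $k\geq2$ we shall use the two forms
\[A=\omega_{-1}\wedge\bigwedge_{i=0}^{k-3}\phi_i(Y_i),\qquad B=\omega_{k-2}\wedge\bigwedge_{i=0}^{k-3}\phi_i(Y_i).\]
They give a short proof of the bound of De Beule and Van de Voorde \cite{DBV}.

\begin{proposition}
\label{bound}
There is a point of weight one if and only if $B\neq0$. In this case $A^\flat$ and $B^\flat$ are non-zero at all such points, $|L_U|\geq q^{k-1}+1$, and at least $q^{k-1}+1-[k-2]$ points have weight one.
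\end{proposition}
\begin{proof}
If $B\neq0$, then $\delta(U)\leq[k-2]$ by Lemma \ref{vanish}, and both estimates follow from \eqref{size}. Conversely, let $u\in U$ span a point of weight one. Any $k-1$ consecutive functionals $\phi_i(u^{q^i})$ span the annihilator of $u$, and no $\Pi_{\{i\}}$ annihilates $u$. So $A^\flat(u)B^\flat(u)\neq0$.
\end{proof}

The first assertion of the next lemma is Rado's theorem \cite{Rado}. The second is a variant of a classical irreducibility criterion for determinants; compare \cite{HL}.

\begin{lemma}
\label{rado}
Let $\psi_1,\ldots,\psi_m\colon\Omega^2\to\Omega^m$ be linear, and let $\rho(J)$ be the dimension of the sum of the images of the $\psi_i$, $i\in J$. The form $\Delta=\det(\psi_1(Y_1),\ldots,\psi_m(Y_m))$ is non-zero if and only if $\rho(J)\geq|J|$ for all $J$. In this case, let $\emptyset=J_0\subset\cdots\subset J_r=\{1,\ldots,m\}$ be a maximal chain of sets with $\rho(J)=|J|$. Then $\Delta$ has $r$ irreducible factors, and their variables are indexed by the sets $J_l\setminus J_{l-1}$.
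\end{lemma}
\begin{proof}
The chain makes the matrix block triangular, so it suffices to prove irreducibility when $r=1$. The zero set of $\Delta$ is the union, over $J\neq\emptyset$, of the sets $Z_J$ on which $\sum_{i\in J}c_i\psi_i(Y_i)=0$ for some non-zero scalars $c_i$. Now $Z_J$ is swept out by a linear subspace of codimension $\rho(J)$ under a torus of dimension $|J|$, and the diagonal of the torus preserves this subspace. Hence $Z_J$ is irreducible of codimension at least $\rho(J)-|J|+1$. This is at least $2$ for proper $J$, so the hypersurface $\Delta=0$ is irreducible. Finally, a multilinear form has no repeated factor.
\end{proof}

\begin{lemma}
\label{elim}
Let $q>2$, and let $\Delta,\Delta'$ be non-zero multilinear forms in $Y_0,\ldots,Y_{m-1}$. If $\Delta^\flat$ and $\Delta'^\flat$ have a common divisor of degree greater than $2[m-1]$, then the irreducible factor of $\Delta$ involving $Y_{m-1}$ divides $\Delta'$.
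\end{lemma}
\begin{proof}
With $Y_{m-1}=(S,T)$ write $\Delta=\alpha S+\beta T$ and $\Delta'=\alpha'S+\beta'T$. The common divisor divides $(\alpha\beta'-\alpha'\beta)^\flat$, of degree $2[m-1]$, so this form is zero. As $q>2$, we get $\alpha\beta'=\alpha'\beta$. Thus $\Delta/\Delta'$ does not depend on $Y_{m-1}$.
\end{proof}

Now let $k=n$, and put
\[\kappa(X)=\dim\Pi_X-|X|.\]
This function is submodular and invariant under translations of $\Z_n$. For $K=\F_{q^d}$, $d\mid n$, we have $\kappa(d\Z_n)=\dim_KKU-n/d$. For even $n$ we write $\kappa_2=\kappa(2\Z_n)$.

After applying an element of $\mathrm{SL}(2,q^n)$ we may assume $U=\cG_f$. Then $E$ is the graph of the Dickson matrix $M=(a_{j-i}^{q^i})$, and $\kappa(X)=\rk M[X,X^c]$. If this is zero, then $X+i=X$ whenever $a_i\neq0$. So for strictly $\F_q$-linear $U$ we have $\kappa(X)\geq1$ for all proper non-empty $X$. Lemma \ref{rado}, applied modulo $\Pi_{\{n-2\}}$, then gives $B\neq0$, and hence
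\begin{equation}
\label{lower}
|L_U|\geq q^{n-1}+1\quad\text{for strictly $\F_q$-linear $U$ of dimension $n$.}
\end{equation}
The following proof uses Hamidoune's isoperimetric method \cite{Ham}.

\begin{lemma}
\label{atom}
Let $U$ be strictly $\F_q$-linear of dimension $n$, and suppose that $\kappa(X)=1$ for some $X$ with $2\leq|X|\leq n-2$. Then there is a point of weight $n-1$, or $\delta(U)=0$, or there is a field $\F_q\subsetneq K\subsetneq\LL$ such that $KU$ or $KU^\perp$ has $K$-dimension $[\LL:K]+1$.
\end{lemma}
\begin{proof}
Call $X$ tight if $\kappa(X)=1$. If two tight sets meet and do not cover $\Z_n$, then their union and intersection are tight. Passing to $U^\perp$ transposes $M$, so we may assume $|X|\leq n/2$. Take a tight $X$ of least size $m\geq2$. Then distinct translates of $X$ share at most one element. If $X$ has a non-trivial stabilizer, it is therefore a coset of the stabilizer, and we are done.

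Otherwise the non-zero differences of elements of $X$ are distinct, so $n\geq m^2-m+1$. Suppose that $a,b,c\in X$ are distinct. The translates $X+b-a$ and $X+c-a$ meet, and their union meets $X$ in $\{b,c\}$. The three sets cover $3m-3<n$ elements. Hence $\{b,c\}$ is tight, a contradiction.

So we may take $X=\{0,s\}$. If $s$ generates a proper subgroup, then this subgroup is tight, by taking successive unions. Let $\gcd(s,n)=1$. Since $\Pi_{\{0\}}$ and $\Pi_{\{s\}}$ meet, there are non-zero $\LL$-linear forms $\psi,\psi'$ with $\psi'=\psi^{q^s}$ on $U$. If they are independent, then $U$ is equivalent to the graph of $x^{q^s}$ and $\delta(U)=0$. If not, then $\psi(U)$ has dimension one and $\ker\psi$ has weight $n-1$.
\end{proof}

We also need a special case of Kronecker's normal form for pencils. A \emph{string} is a sequence $u,\lambda u,\ldots,\lambda^{t-1}u$ with $t\geq1$.

\begin{lemma}
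\label{strings}
Let $\lambda\in\LL^*$, and let $U_0$ be the largest $\F_q(\lambda)$-subspace of $U$. Then $U_0$ has a complement in $U$ with a basis consisting of $\dim U-\dim(U\cap\lambda^{-1}U)$ strings.
\end{lemma}
\begin{proof}
Put $U_1=U\cap\lambda^{-1}U$. If $U_1=U$, there is nothing to prove. Otherwise apply induction to $U_1$. The number of its strings is $\dim(U_1+\lambda U_1)-\dim U_1$, so lengthening each by one gives a basis of $U_1+\lambda U_1\subseteq U$ modulo $U_0$. Complete it with strings of length one.
\end{proof}

\section{\texorpdfstring{Preliminary results about self-adjoint $q$-polynomials}{Preliminary results about self-adjoint q-polynomials}}
\label{selfadj}

\begin{proposition}
\label{symm}
Let $U$ be strictly $\F_q$-linear of dimension $n$. If $A$ and $B$ are proportional, then $\Tr(c\det(u,v))$ vanishes on $U\times U$ for some $c\in\LL^*$. In particular, this holds if $U$ is extremal.
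\end{proposition}
\begin{proof}
Let $u\in U$ span a point of weight one. Then $\det(u,U)$ is a hyperplane of $\LL$, so $\Tr(c\det(u,\cdot))$ vanishes on $U$ for some $c=c(u)\neq0$. In other words,
\[\sum_{i\in\Z_n}c^{q^i}\phi_i(u^{q^i})=0.\]
We have $\omega_i=\chi_i\wedge\phi_i(u^{q^i})$ for some functional $\chi_i$ with $\chi_i(u)=1$. In $A^\flat(u)$ and $B^\flat(u)$ all other factors annihilate $u$, so $\chi_i$ may be replaced by a fixed $\chi$ with $\chi(u)=1$. The relation now gives
\[c^{q^{n-1}}A^\flat(u)+c^{q^{n-2}}B^\flat(u)=0.\]
Hence $c^{q-1}$ does not depend on $u$, and one $c$ serves for all such $u$.

There are more than $[n-2]$ points of weight one, by Proposition \ref{bound}. So the radical of the alternating form $\Tr(c\det)$ on $U$ has codimension at most one, and the form is zero.

If $U$ is extremal, then Lemma \ref{vanish} accounts for all zeros of $A^\flat$ and of $B^\flat$, so these forms are proportional.
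\end{proof}

For $U=\cG_f$ the conclusion says that $cf$ is self-adjoint. Thus every extremal subspace is equivalent to a Lagrangian one. If $U$ is Lagrangian, then $M$ is symmetric and
\begin{equation}
\label{kappa}
\kappa(X)=\kappa(X^c)=|X|-\dim E(X).
\end{equation}
Put
\[\Theta(U)=\sum_{P\in L_U}\left(q^{2\lceil w(P)/2\rceil-2}-1\right),\qquad
\varepsilon=\begin{cases}0&\text{if $n$ is odd,}\\(-q)^{n-\kappa_2}&\text{if $n$ is even.}\end{cases}\]
Only points of weight at least three contribute to $\Theta(U)$.

\begin{proposition}
\label{identity}
If $U$ is Lagrangian, then
\[(q^2-1)|L_U|+q^2\Theta(U)=q^{n+1}-1-(q-1)\varepsilon.\]
In particular, $U$ is extremal if and only if
\begin{equation}
\label{theta}
\Theta(U)=q^{n-3}-1-(q-1)\varepsilon/q^2.
\end{equation}
If $U$ is strictly $\F_q$-linear, then $\Theta(U)$ is at most the right-hand side of \eqref{theta}.
\end{proposition}
\begin{proof}
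Assume $U=\cG_f$. For $y\in\LL$ the form $b_y(x,x')=\Tr(xf(x')-yxx')$ is symmetric, and the dimension of its radical is the weight $w_y$ of $\la(1,y)\ra$. Extend $b_y$ to $\LL\otimes_{\F_q}\F_{q^2}$, and let a bar denote conjugation of the second factor. Then $b_y(x,\bar x)$ is a Hermitian form. Let $\chi$ be a non-trivial additive character of $\F_q$. Diagonalizing, and using $\sum_{t\in\F_{q^2}}\chi(t^{q+1})=-q$, we get $\sum_x\chi(b_y(x,\bar x))=(-q)^{n+w_y}$. As $x\bar x\in\LL$, summing over $y$ gives
\[\sum_{y\in\LL}(-q)^{n+w_y}=q^n\sum_{x\bar x=0}\chi(b_0(x,\bar x)).\]

For odd $n$ the algebra is a field, and the last sum is $1$. For even $n$ the solutions of $x\bar x=0$ form two conjugate ideals of $\F_{q^2}$-dimension $n/2$. Over $\Omega$ they become the vectors of $\Omega^{\Z_n}$ with even and with odd support, while $b_0$ has Gram matrix $M$. So the Hermitian form has rank $\kappa_2$ on each ideal, and the last sum is $2\varepsilon-1$.

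In both cases $\sum_P(-q)^{w(P)}=2\varepsilon$, where $P$ runs over all $q^n+1$ points. Also $\sum_Pq^{w(P)}=2q^n$. The identity follows on summing
\[q^{2\lceil w/2\rceil}=\tfrac{q+1}{2}\,q^w-\tfrac{q-1}{2}\,(-q)^w\]
over all points. The last assertion follows from \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
For $U=\cG_f$ the hypothesis says $\delta(U)>2[n-3]$. If $q=2$, this forces $U$ to be extremal, and (a) holds. Let $q>2$. By Lemmas \ref{vanish} and \ref{elim}, $A$ and $B$ have a common factor. If $A$ is irreducible, then Proposition \ref{symm} gives (a).

Otherwise Lemma \ref{rado} yields a set $X\ni-1$ as in Lemma \ref{atom}. If there is a point of weight $n-1$, then $U$ is extremal and (a) holds. If not, then, after possibly replacing $f$ by $\hat f$, we have $\dim_KKU=[\LL:K]+1$. So $KU$ is the sum of the graph of a $K$-linear map and a one-dimensional $K$-subspace of $0\times\LL$, which is (b). The final bound follows from $\Theta(U)\geq0$.
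\end{proof}

We next study intermediate fields. If $W$ is isotropic and $P$ is a point, let $G_W(P)$ denote the image of $P\cap W^\perp$ in $W^\perp/W$. It is a Lagrangian subspace of this quotient.

Let $K$ be a field with $\F_q\subseteq K\subsetneq\LL$, and put $Q=|K|=q^d$ and $N=n/d$. Let $H$ be an isotropic $K$-subspace of dimension $N-1$. The Lagrangian $K$-subspaces containing $H$ are the preimages $V_p$ of the $Q+1$ points $p$ of $\PG(H^\perp/H)$. We call $H$ \emph{exceptional} if some $V_p$ is linear over a field larger than $K$. Define
\[m_p=\sum_{P\in L_H,\ G_H(P)=p}|P\cap H|.\]

\begin{lemma}
\label{pencil}
We have $\sum_pm_p=Q^{N-1}-1+|L_H|$, and exactly $Q^{N-1}-m_p$ points $P\notin L_H$ satisfy $G_H(P)=p$. If $H$ is not exceptional, then $0<m_p<|L_H|$ for all $p$.
\end{lemma}
\begin{proof}
The first formula counts the vectors of $H$. A non-trivial coset of $H$ in $V_p$ is partitioned by the points $P$ with $G_H(P)=p$, and each of them contains $|P\cap H|$ of its vectors. This gives the second formula, and $|L_{V_p}|=|L_H|+Q^{N-1}-m_p$. If $H$ is not exceptional, then \eqref{lower} over $K$ yields $m_p<|L_H|$ for all $p$. Since $\sum_pm_p\geq Q|L_H|$, no $m_p$ is zero.
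\end{proof}

\begin{lemma}
\label{two}
Let $V$ be Lagrangian and strictly $K$-linear. If two distinct $K$-hyperplanes $H_1,H_2$ of $V$ are exceptional, then $N$ is even and $H_1\cap H_2$ is $\F_{Q^2}$-linear.
\end{lemma}
\begin{proof}
Let $H_i\subset V_i$, where $V_i$ is Lagrangian and linear over an extension $K_i$ of $K$ of prime degree $e_i$. Assume $e_1\leq e_2$. We have $V_1\neq V_2$, since otherwise both equal $V$.

Suppose $e_1<e_2$. The largest $K_1$-subspace of $V_2$ is $K_1K_2$-linear, so its $K$-dimension, like $N$, is a multiple of $e_1e_2$. It contains the largest $K_1$-subspace of $H_1\cap H_2$, whose codimension in $V_1$ is at most $2e_1<e_1e_2$. Hence it equals $V_2$.

So in all cases $V_1\cap V_2$ is $K_1$-linear. Its $K$-codimension in $V_1$ is $1$ or $2$. Therefore $e_1=2$ and $V_1\cap V_2=H_1\cap H_2$.
\end{proof}

\begin{proposition}
\label{lift}
The subspaces {\rm(II)} are extremal. Conversely, let $U$ be extremal and Lagrangian, and suppose $\dim_KKU=[\LL:K]+1$ for some field $\F_q\subsetneq K\subsetneq\LL$. Then $U$ is equivalent to a subspace {\rm(II)}.
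\end{proposition}
\begin{proof}
Let $f=h\circ\Tr_{\LL/K}$. An element $y\neq0$ is a value of $f(x)/x$ if and only if $\Tr_{\LL/K}(1/y)$ is the inverse of a non-zero value of $h(x)/x$. This gives $q^{n-d}q^{d-1}$ non-zero values, and $0$ is a value too.

For the converse take $K$ maximal, and put $H=(KU)^\perp\subset U$ and $\bar U=U/H\subset H^\perp/H\cong K^2$. A point $P\notin L_H$ lies in $L_U$ if and only if $G_H(P)\in L_{\bar U}$. By Lemma \ref{pencil},
\[|L_U|=1+Q^{N-1}(|L_{\bar U}|-1)+\sum_{p\notin L_{\bar U}}m_p.\]
Since $\bar U$ is strictly $\F_q$-linear of dimension $d$, it follows from \eqref{lower} that $\bar U$ is extremal and $m_p=0$ for all $p\notin L_{\bar U}$. Such points $p$ exist, so $H$ is exceptional.

Let $V_p$ be linear over $K'\supsetneq K$. As $V_p$ is a $K$-hyperplane of $KU$, we get $\dim_{K'}K'U=[\LL:K']+1$. By maximality $K'=\LL$. Using $\mathrm{SL}(2,q^n)$ we may assume $V_p=\LL\times0$ and $KU=\LL\times K$. Then
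\[U=\{(x,z)\in\LL\times K\colon(\Tr_{\LL/K}(x),z)\in\bar U\},\]
and $p=\la(1,0)\ra$ lies in $L_{\bar U}$ because $m_p>0$. A map $(x,z)\mapsto(x+\gamma z,z)$ now turns $\bar U$ into the graph of a non-invertible $h$.
\end{proof}

\section{Proof of the main theorem}
\label{proof}

The subspaces (I) are extremal by \cite[Theorem 2.7]{JV}, and (II) was treated above. That (III)--(V) are extremal will be shown where they appear.

Let $q>2$ and let $U$ be extremal. By Proposition \ref{symm} we may assume that $U$ is Lagrangian. If there is a point of weight $n-1$, then $U$ is of type (I), because all hyperplanes of $\LL$ are scalar multiples of each other. This covers $n\leq3$. By Lemma \ref{atom} and Proposition \ref{lift} we may therefore assume $n\geq4$ and
\begin{equation}
\label{star}
\kappa(X)\geq2\quad\text{whenever }2\leq|X|\leq n-2.
\end{equation}
In particular, if $\F_q\subsetneq K\subsetneq\LL$, then $\dim_KKU\geq[\LL:K]+2$. Dually, $U$ contains no $K$-subspace of dimension $[\LL:K]-1$.

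\begin{lemma}
\label{prog}
If $\dim(U\cap\lambda^{-1}U)\geq n-2$ for some $\lambda\in\LL\setminus\F_q$, then $U$ is of type {\rm(I)}. This holds if there is a point of weight $n-2$.
\end{lemma}
\begin{proof}
Let $K=\F_q(\lambda)$. In Lemma \ref{strings} there are at most two strings and $U_0\neq U$, so $\dim_KKU\leq[\LL:K]+1$. Hence $K=\LL$ and $U_0=0$. As $U$ spans $\LL^2$, there are two strings, and their first vectors form a basis of $\LL^2$.

Suppose that $\LL\times0$ has weight $n-2$. The second coordinates of the vectors of $U$ form a space $R=b\la1,\lambda\ra_{\F_q}$. Now $U\cap\lambda^{-1}U$ is the radical of the alternating form $\Tr(\lambda\det)$ on $U$. It contains all $(x,0)$ with $\Tr(x(R+\lambda R))=0$. So its codimension is even and at most $3$.
\end{proof}

Both cases of the proof will lead to the following configuration.
\begin{enumerate}
\item[(C)] There are fields $\F_q\subseteq F\subsetneq K\subsetneq\LL$, a strictly $K$-linear Lagrangian $V$, and an $F$-subspace $W\subseteq U\cap V$ of $F$-codimension $2$ in $V$.
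\end{enumerate}
We record its properties, writing $Q=|K|=q^d$ and $N=n/d$.

The largest $K$-subspace of $W$ is $H=(KW^\perp)^\perp$. Its $K$-codimension in $V$ is at most $2$, and hence exactly $2$ by \eqref{star}. For $t\in W^\perp\setminus V$ put $H_t=(V+Kt)^\perp$. The $|F|+1$ points of $\PG(W^\perp/V)$ give in this way distinct $K$-hyperplanes of $V$ through $H$, and $W\cap H_t$ is an $F$-hyperplane of $H_t$. By Lemma \ref{two} and \eqref{star}, \emph{if $N\geq3$, then at most one $H_t$ is exceptional}. We also note that
\begin{equation}
\label{small}
\sum_{P\in L_H}|P\cap H|<2Q^{N-2}.
\end{equation}

If $N=2$, then $H=0$. Put $\tr=\Tr_{K/F}$ and $K_0=\ker\tr$. In suitable coordinates $V=K^2$ and $W=K_0\times K_0$, and the alternating form becomes $\Tr(c\det)$ with $\Tr_{\LL/K}(c)=0$. Choose $\xi$ with $\Tr_{\LL/K}(c\xi)=1$. It is determined modulo $K$, and every $\xi\in\LL\setminus K$ arises from some $c$. Then $W^\perp=(K+F\xi)^2$, and we identify $W^\perp/W$ with the $2\times2$ matrices over $F$ by
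\begin{equation}
\label{matrix}
(x+u\xi,\,y+v\xi)\mapsto\begin{pmatrix}\tr x&u\\ \tr y&v\end{pmatrix}.
\end{equation}
The alternating form is computed from
\begin{equation}
\label{form}
\Tr_{\LL/F}\big(c(x+u\xi)(y+v\xi)\big)=v\tr x+u\tr y+uv\Tr_{\LL/F}(\xi).
\end{equation}
For $P\in\PG(1,F)$ the space $G_W(P)$ consists of the matrices with columns in $P$. For $P\in\PG(1,K)\setminus\PG(1,F)$ we have $G_W(P)=V/W$. No other point meets $V$.

\subsection*{Case 1: $n\geq6$ is even and $\kappa_2=2$}

Put $s=q^2$, $F=\F_s$, $m=n/2$ and $k=m-2$. Let $W=(FU)^\perp\subset U$, of $F$-dimension $k$. In the symplectic space $\PG(W^\perp/W)=\PG(3,s)$, the subspace $U/W$ defines a Baer subgeometry $\Sigma$. We use coordinates with respect to an $\F_q$-basis of $U/W$, and denote conjugation by a bar. On $U$ the form $\Tr_{\LL/F}\det$ takes values of trace zero, so it is a multiple of a form over $\F_q$. Hence the polarity commutes with conjugation. Write $G=G_W$, and let $V_\ell$ be the preimage of a line $\ell$.

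If $w'=\dim_F(P\cap W)$, then $w(P)=2w'+\dim_{\F_q}(G(P)\cap U/W)$, and the last term is at most $2$. So $P\in L_W$ contributes $s^{w'}-1$ to $\Theta(U)$ if $G(P)$ meets $\Sigma$, and less otherwise. Other points contribute nothing. The right-hand side of \eqref{theta} is $s^k-1$. Thus, for any Lagrangian $U$ with $\kappa_2=2$,
\begin{equation}
\label{crit}
U\text{ is extremal}\iff G(P)\text{ meets }\Sigma\text{ for every }P\in L_W.
\end{equation}

If $L_W$ is a single point, then its weight in $U$ is $n-2$ or $n-3$. The first possibility gives (I). The second gives (III), since the odd part of a $q$-polynomial has rank $2\kappa_2$. Conversely, in (III) the point of weight $n-3$ has $w'=k$, so \eqref{crit} shows that $U$ is extremal. From now on assume $|L_W|>1$.

\medskip\noindent
\emph{Step 1: some isotropic line $\ell$ has $V_\ell$ linear over a field larger than $F$.}
Suppose not. In this step we use Sections \ref{prel} and \ref{selfadj} over the base field $F$, with indices in $\Z_m$. The span $E'$ of $W$ is then the space $E_U(2\Z_n)$. By \eqref{kappa} and \eqref{star}, $\dim E'(X)\leq|X|-2$ for $|X|\geq2$. Hence $\dim\Pi_J\geq|J|$ on $E'$ whenever $|J|\leq m-2$.

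First assume that $W$ has no point of weight one. By Proposition \ref{bound} and Lemma \ref{rado}, there is a non-empty $J\subseteq\{0,\ldots,m-4\}$ with $\dim\Pi_J=|J|$. Take $J$ minimal. We have $|J|\geq2$, because $|L_W|>1$. Submodularity and minimality give $J\cap(J+1)=\emptyset$. Then $J\cup(J+2)$ misses $-1$ and $J+1$, so likewise $J\cap(J+2)=\emptyset$.

The space $E'^\perp(J)$ has dimension $|J|$, so its image $\ell$ in $E'^\perp/E'$ has dimension at least $2$. The spaces $\ell,\sigma\ell,\sigma^2\ell$ are pairwise orthogonal, whence $\ell=\sigma\ell=\ell^\perp$. Then $V_\ell$ is Lagrangian with $\kappa(J)=0$, a contradiction.

So $W$ has a point of weight one. By Proposition \ref{bound}, $|L_W|>s^{k-1}$, and since $s\geq9$ there are more than $8s^{k-2}$ such points. Let $\cS$ be the set of their lines $G(P)$.

Let $v=v(Y_0,\ldots,Y_{k-2})\in E'$ be the vector dual to $\phi_0(Y_0)\wedge\cdots\wedge\phi_{k-2}(Y_{k-2})$, and let $v_{k-1}\in\Omega^2$ be its component of index $k-1$. On the space $E'^\perp$, of dimension $k+4$, the product
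\[\phi_0(Y_0)\wedge\cdots\wedge\phi_{k-2}(Y_{k-2})\wedge\phi_{k-1}(v_{k-1})\wedge\omega_k\]
is dual to a bivector. Let $g$ be its image in $\bigwedge^2(E'^\perp/E')$. It has degree $2$ in each $Y_i$.

At a point of weight greater than one we have $v^\flat=0$, and so $g^\flat=0$. At a point $P$ of weight one, $v^\flat$ spans $P\cap W$ over $\Omega$. The product above then defines a two-dimensional complement of $v^\flat$ in the span of $P\cap W^\perp$. So $g^\flat(P)$ is a Pl\"ucker vector of $G(P)$.

By \eqref{crit}, the binary form $g^\flat\wedge(g^\flat)^q$ vanishes on $L_W$. Its degree is $2(q+1)[k-1]_s<s^{k-1}$, so it is zero. All digits of the exponents in base $q$ are at most $2<q$. Hence $g_1\wedge g_2^q=0$ for any two coefficient vectors $g_1,g_2$ of $g$. It follows that \emph{every line of $\cS$ meets every line of $\bar\cS$}.

Thus $\cS$ and $\bar\cS$ span orthogonal subspaces of the six-dimensional Pl\"ucker space, each of dimension at most $3$. The quadric of isotropic lines contains no plane, so $|\cS|\leq2s+1$.

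A point of weight one with $G(P)=\ell$ has weight $3$ in $V_\ell$. By Proposition \ref{identity} over $F$, there are fewer than $2s^{k-2}$ such points. There are fewer than $s^{k-2}/(s-1)$ unless $m$ is even and $V_\ell$ has $\kappa_2=1$ over $F$. Call $\ell$ special in the latter case. The non-special lines account for fewer than $3s^{k-2}$ points, so at least three lines of $\cS$ are special.

Let $X=2\Z_m$ and $r=\dim E'(X)=\dim E'(X^c)$. As $W$ is not $\F_{s^2}$-linear, $r\leq m/2-2$. We have $\dim E'^\perp(X)=r+2$, so the image $\Gamma$ of this space is a line over $\Omega$, and $\sigma\Gamma=\Gamma^\perp$. By \eqref{kappa}, the value of $\kappa_2$ for $V_\ell$ is $m/2-r-\dim(\ell\cap\Gamma)$, in terms of vector dimension. Hence $r=m/2-2$, and all special lines meet $\Gamma$.

We claim that $\Gamma$ is isotropic. If two special lines meet in a point $p$, then $p$ lies on $\Gamma$ or on $\Gamma^\perp$. As $\sigma p=p$, it lies on both. Otherwise three skew special lines span $\la\cS\ra$. Then $\Gamma\in\la\cS\ra^\perp=\la\bar\cS\ra$, and isotropy is a linear condition on Pl\"ucker vectors. This proves the claim. Now $\sigma\Gamma=\Gamma$ and $V_\Gamma$ has $\kappa_2=0$, a contradiction.

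\medskip
We are therefore in configuration (C), with $V=V_\ell$ and $Q\geq81$.

\medskip\noindent
\emph{Step 2: $N=2$.}
Suppose $N\geq3$. At most $q+1$ planes through $\ell$ are planes of $\Sigma$. So we can choose $t$ such that $H_t$ is not exceptional and $\pi=(V+Ft)/W$ is not a plane of $\Sigma$. Then $|\pi\cap\Sigma|=q+1$, and the pole $e\in\ell$ of $\pi$ is not in $\Sigma$. Hence at least $q^2-q-1$ lines $\ell'\neq\ell$ of $\pi$ through $e$ miss $\Sigma$.

Each such $V_{\ell'}$ contains $Q/q^2$ cosets of $H_t$ lying in $t+V$. All these cosets span different points of $\PG(H_t^\perp/H_t)$. Call these points forbidden. There are at least $5Q/9$ of them.

Let $P\in L_{H_t}$ with $G_{H_t}(P)$ forbidden. Then $P$ contains a vector of some $V_{\ell'}\setminus V$. Also $P\in L_W$, since $W\cap H_t$ is an $F$-hyperplane of $H_t$. If $P\cap H_t\not\subseteq H$, then $P\cap H_t\not\subseteq W$, so $e\in G(P)$ and $G(P)=\ell'$. This contradicts \eqref{crit}. So $P\cap H_t\subseteq H$. Now Lemma \ref{pencil} for $H_t$ and \eqref{small} give
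\[Q^{N-1}\leq\sum_pm_p<2Q^{N-2}+\left(\frac{4Q}{9}+1\right)\frac{Q^{N-1}}{Q-1},\]
which is false for $Q\geq81$.

\medskip\noindent
\emph{Step 3: $U$ is of type {\rm(V)}.}
Use the coordinates \eqref{matrix}. The lines $G(P)$, $P\in\PG(1,s)$, form a regulus, and each meets its conjugate by \eqref{crit}. Their Pl\"ucker vectors are quadratic in $P$, and $2(q+1)<s+1$. As in Step 1, each of these lines meets the conjugates of all of them. So conjugation maps the regulus to its opposite, whose lines are therefore isotropic. By \eqref{form} this means that $2u\tr x+u^2\Tr_{\LL/F}(\xi)=0$ for all $x$ and $u$. Thus $q$ is even and $\Tr_{\LL/F}(\xi)=0$.

Let $*$ denote the conjugate transpose of a matrix. The semilinear involution fixing $U/W$ exchanges the two reguli, so it has the form $Z\mapsto CZ^*C'$. Since it is an involution, $CC'^*$ is a scalar of norm one. Rescaling $C$ and $C'$ by Hilbert's Theorem 90, we may assume $C'=(C^*)^{-1}$. Then $Z\in U/W$ if and only if $C^{-1}Z$ is Hermitian. Applying $C^{-1}\in\mathrm{GL}(2,s)$ to $U$ gives (V).

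Conversely, the subspace (V) is Lagrangian by \eqref{form}, and it has $\kappa_2=2$. Each line of the regulus, and also $V/W$, contains a non-zero Hermitian matrix. So (V) is extremal by \eqref{crit}.

\subsection*{Case 2: $n=4$, or $n$ is odd, or $\kappa_2\geq3$}

Let $D=\{-4,-3,-2,-1\}$ and $I=\{0,\ldots,n-5\}$. In Steps 1--3 the letters $a,b,c,d$ denote the elements of $D$ in some order. Put
\[\Delta_{ab}=\omega_a\wedge\omega_b\wedge\bigwedge_{i\in I}\phi_i(Y_i).\]
By \eqref{star} and Lemma \ref{rado}, applied modulo $\Pi_{\{a,b\}}$, these forms are non-zero. The same holds for any four indices in place of $D$.

For $n\geq5$, equation \eqref{theta} gives $\Theta(U)\geq q^{n-3}-q^{n-5}$, since $\varepsilon\leq q^{n-4}$ for even $n$. Therefore
\[\sum_P[w(P)-2]\geq\frac{\Theta(U)}{q^2-1}\geq q^{n-5}>2[n-5].\]
By Lemmas \ref{vanish} and \ref{elim}, all $\Delta_{ab}$ have a common irreducible factor involving $Y_{n-5}$. Let $Z\subseteq I$ index its variables. For $n=4$ put $Z=I=\emptyset$.

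\medskip\noindent
\emph{Step 1: if $Z=I$, then $U$ is of type {\rm(I)}.}
In this case the $\Delta_{ab}$ are proportional. Write $U=\cG_f$, and suppose that $f(x)-yx$ has a two-dimensional kernel $\la z,\mu z\ra_{\F_q}$. Up to a fixed sign, $\Delta_{ab}^\flat(1,y)$ is the minor of the Dickson matrix of $f(x)-yx$ without the rows $c,d$ and the columns $a,b$. This matrix is symmetric of corank $2$. So the minor is $\pm\gamma p_{ab}p_{cd}$, where $\gamma\neq0$ and the $p_{ab}=z^{q^a+q^b}(\mu^{q^b}-\mu^{q^a})$ are the Pl\"ucker coordinates of its kernel. It follows that
\[\frac{(\mu^{q^2}-\mu)^{q+1}}{(\mu^q-\mu)^{q^2+1}}\]
has the same value at all points of weight two. This is Dickson's invariant of $\mathrm{PGL}(2,q)$. It has degree $q^3-q$, so its fibres are the orbits of the group. Hence, for one fixed $\lambda\notin\F_q$, every point of weight two meets $U\cap\lambda^{-1}U$ non-trivially.

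By Lemma \ref{vanish}, $\sum_P[w(P)-2]\leq[n-4]$. So the number of points of weight two is at least
\[[n-2]-(q+1)[n-4]=q^{n-3}+1-[n-4]>[n-3].\]
Thus $\dim(U\cap\lambda^{-1}U)\geq n-2$, and Lemma \ref{prog} applies.

\medskip
From now on let $Z\neq I$. By Lemma \ref{rado} and \eqref{kappa}, each of the three pairings $ab|cd$ of $D$ gives a partition
\[\Z_n=X_{ab}\cup Z\cup X_{cd},\qquad a,b\in X_{ab},\quad c,d\in X_{cd},\quad\kappa(X_{ab})=\kappa(X_{cd})=2.\]
In the common refinement $\mathcal P$ of these three partitions, the five indices $-5,\ldots,-1$ lie in different classes.

\medskip\noindent
\emph{Step 2: there is a Lagrangian $\Omega$-subspace $E_0$ such that $\dim(E\cap E_0)=n-2$ and $E_0=\bigoplus_{X\in\mathcal P}E_0(X)$.}
Change the coordinates in each summand $\Omega^2$ by a generic matrix of determinant one. Then $E$ is the graph of a symmetric matrix, again denoted by $M$, and $\kappa(X)=\rk M[X,X^c]$. Every $2\times2$ minor of $M$ with four distinct indices is non-zero, since it is a generic value of one of the non-zero forms above.

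Let $e\in Z$, and specialize $\phi_i=x_i$ for $i\in I\setminus\{e\}$. The $\Delta_{ab}$ become linear forms in $Y_e$ which have a common zero and do not vanish at $\phi_e=x_e$. So $e$ has the following property.
\begin{enumerate}
\item[($\dagger$)] After a suitable change of the entry $M_{ee}$, the three matrices $M[abe,cde]$ are all singular.
\end{enumerate}

A \emph{model} is a family of vectors $r_i$ in a plane with a non-degenerate symmetric bilinear form. It is \emph{exact} at a pair $i\neq j$ if $r_i\cdot r_j=M_{ij}$. If it is exact at the four entries of a minor with four distinct indices, then the two row vectors are independent, and so are the two column vectors.

\smallskip
\emph{Claim. Let $e\notin D$ satisfy {\rm($\dagger$)}. A model on $D\cup\{e\}$ which is exact at all pairs other than $\{d,e\}$ is exact there too.}
Let $\alpha=M_{de}-r_d\cdot r_e$, and let $\beta$ be the difference between the changed entry and $r_e\cdot r_e$. Expanding the determinant of $M[abe,cde]$ along its last row shows that $\beta r_d-\alpha r_e$ is a multiple of $r_c$. Likewise it is a multiple of $r_b$, so it is zero. As $r_d$ and $r_e$ are independent, $\alpha=0$.

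\smallskip
Fix $j\in I\setminus Z$, and let $e\in Z$. If $j\in X_{ab}$, then $M[abj,cde]$ is singular. The three pairs $\{a,b\}$ with $j\in X_{ab}$ either have a common element or form a triangle.

Suppose that they have the common element $a$. Put $r_i=(M_{ai},M_{ji})$ for $i=b,c,d,e$. These vectors are pairwise independent, so there is a unique symmetric form which is exact on $\{b,c,d\}$. As $M[abj,cde]$ is singular, $M_{bi}$ is a linear function of $r_i$ for $i=c,d,e$. So the form is exact at $\{b,e\}$, and similarly at $\{c,e\}$ and $\{d,e\}$. It is non-degenerate, because $M[bc,de]$ is invertible. Let $r_a,r_j$ represent the two coordinate functions. We obtain a model on $D\cup\{e,j\}$ which is exact except possibly at $\{a,j\}$.

If the pairs form the triangle $abc$, the same construction applies with $(d,e,j)$ in place of $(a,j,e)$. The resulting model is exact except possibly at $\{d,e\}$, and hence everywhere by the claim.

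In both cases the Gram matrix with rows $a,j,b$ and columns $c,d,b$ is singular. This determines $r_b\cdot r_b$ independently of $e$, and the same holds for $c$ and $d$. So we may use the same $r_b,r_c,r_d$, and then the same $r_a$, for all $e\in Z$. This gives a model on $D\cup Z$ which is exact at every pair meeting $D$.

Let $i\notin D\cup Z$. If $i\in X_{ab}$, then row $i$ of $M[X_{ab},X_{ab}^c]$ is a combination of rows $a$ and $b$. Hence some vector $r_i$ satisfies $r_i\cdot r_l=M_{il}$ for all $l\in Z\cup\{c,d\}$. The three pairings give the same vector, since any two of these index sets share $Z$ and an element of $D$.

Finally, let $i\in X_{ab}\setminus D$ and $i'\in X_{cd}\setminus D$. The matrix $M[abi,cdi']$ and the corresponding Gram matrix are singular and agree outside the last entry. As $M[ab,cd]$ is invertible, they agree there too. Thus, if $R$ is the Gram matrix of the whole model, $M-R$ is block diagonal with respect to $\mathcal P$. Its graph is the required $E_0$.

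\medskip\noindent
\emph{Step 3: $\sigma E_0=E_0$.}
Choose new coordinates, generic also for $E_0$ and $\sigma E_0$. These spaces are then the graphs of $M-R$ and $M-R'$, where $R$ and $R'$ are the Gram matrices of models $(r_i)$ and $(r_i')$. The first model is exact between different classes of $\mathcal P$, and the second between different classes of $\mathcal P+1$.

In particular $(r_i')$ is exact on $D\cup\{0\}$, so $e=0$ satisfies ($\dagger$). By the claim, $(r_i)$ is exact on $D\cup\{0\}$ too. On five indices the diagonal of the Gram matrix of an exact model is determined by the vanishing of its $3\times3$ minors. So we may assume $r_l=r_l'$ for $l\in D$. For any other $i$, both models are exact at $\{i,l\}$ for at least two $l\in D$. Hence $r_i=r_i'$ and $R=R'$.

\medskip
So $E_0=E_V$ for a Lagrangian $V\subset\LL^2$, and $W=U\cap V$ has dimension $n-2$. The space $E_0$ decomposes along every translate of $\mathcal P$, and hence along their common refinement. This is the partition into the cosets of a subgroup of index at least $5$. So the maximum field of linearity of $V$ is $K=\F_{q^d}$ for some $d\geq5$.

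If $K=\LL$, then Lemma \ref{prog} applies. Otherwise we are in configuration (C) with $F=\F_q$. Moreover $d$ is odd, since for even $d$ we would have $\kappa_2\leq2$.

\medskip\noindent
\emph{Step 4: $N=2$.}
Suppose $N\geq3$. We first show that $\varepsilon\leq q^{n-d-1}$. As $d$ is odd, it suffices to prove $\kappa_2\geq d$ for even $n$. For an $\F_q$-subspace $X$, let $X^+$ be its $\F_{q^2}$-span and $X^-$ its largest $\F_{q^2}$-subspace. Over $\F_q$ we have $\dim X^++\dim X^-=2\dim X$ and $\dim U^+=n+2\kappa_2$. The space $V^-\neq V$ is $\F_{Q^2}$-linear.

If $V^-\subseteq U$, then $\dim V^-\leq n-4d$ by \eqref{star}, and so $\dim U^+\geq\dim W^+\geq n+4d-4$. Otherwise $\dim W^-\leq n-2d-2$ and $U\not\subseteq(V^-)^\perp=V^+$, so $\dim U^+\geq\dim W^++2\geq n+2d$. In both cases $\kappa_2\geq d$.

Let $t$ run over representatives in $U$ of the $q+1$ points of $\PG(U/W)$. Let $\nu_t$ be the number of vectors of $t+W$ which span a point of $L_V$. Points outside $L_V$ have weight at most $2$, and $L_V\subseteq L_U$. Hence
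\[q\,\Theta(U)\leq\sum_{P\in L_V}(q^{w(P)}-q)=q^{n-2}-1+(q-1)\sum_t\nu_t-(q-1)|L_V|.\]
Together with \eqref{theta} and \eqref{lower} this gives
\begin{equation}
\label{many}
\sum_t\nu_t\geq Q^{N-1}-\varepsilon/q\geq(1-q^{-2})Q^{N-1}.
\end{equation}

If $P\in L_V$ meets $t+W$, then $P\cap V\subseteq H_t$, and $P$ contains exactly $|P\cap W\cap H_t|$ vectors of $t+W$. So for every $t$,
\[\nu_t\leq|W\cap H_t|+|L_{H_t}|<Q^{N-1}/q+2Q^{N-2}.\]
Now let $H_t$ be non-exceptional. The set $t+W$ meets $Q/q$ cosets of $H_t$, so $G_{H_t}$ takes at most $Q/q$ values on the points $P$ in question. By Lemma \ref{pencil}, the sum of $|P\cap H_t|$ over these points is at most $(Q/q)[N-1]_Q$. Moreover $|P\cap W\cap H_t|=|P\cap H_t|/q$ unless $P\cap H_t\subseteq H$. By \eqref{small},
\[\nu_t\leq Q[N-1]_Q/q^2+2Q^{N-2}<Q^{N-1}/q^2+3Q^{N-2}.\]
At most one $H_t$ is exceptional, and $Q\geq q^5$. Therefore
\[\sum_t\nu_t<\left(\frac2q+\frac{3(q+1)}{q^5}\right)Q^{N-1}<\frac34\,Q^{N-1},\]
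which contradicts \eqref{many}.

\medskip\noindent
\emph{Step 5: $U$ is of type {\rm(IV)}.}
Use the coordinates \eqref{matrix}. The following computation holds for every Lagrangian $U$ with $U\cap V=W$, so it also shows that (IV) is extremal.

The points of $\PG(1,Q)\setminus\PG(1,q)$ have weight $d-2$. The points of $\PG(1,q)$ have weight $d-1$ or $d$, and we let $\tau$ be the number of those of weight $d$. All other points have weight at most $2$. Thus
\[\Theta(U)=(q^d+1)(q^{d-3}-1)+\tau q^{d-3}(q^2-1).\]
Put $r=d-\kappa_2=\dim_{\F_{q^2}}U^-$. Then \eqref{theta} becomes
\[\tau(q+1)=q^2+q+1+q(-q)^r.\]
So $U$ is extremal if and only if $(\tau,r)$ is $(q+1,0)$ or $(1,1)$.

In particular $\tau\geq1$. Using $\mathrm{SL}(2,q)$ and the freedom in the choice of $\xi$, we may assume $(\xi,0)\in U$. Then $U/W$ has equations $\tr x=\beta v$, $\tr y=\beta'v$, and $\tau$ is the number of zeros of $v(\beta v-\beta'u)$ in $\PG(1,q)$. As $\tau\neq2$, we get $\beta'=0$. Then $\tau=q+1$ if $\beta=0$, and $\tau=1$ otherwise. By \eqref{form}, $U$ is Lagrangian if and only if $\Tr(\xi)=0$.

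It remains to find $r$. Write $\F_{q^2}=\F_q(\vartheta)$ and $\xi=\xi_0+\xi_1\vartheta$ with $\xi_i\in K$. Then $\Tr_{q^n/q^2}(\xi)=\tr\xi_0+\vartheta\tr\xi_1$. The largest $\F_{q^2}$-subspace of $W^\perp$ is $\xi_1\F_{q^2}^2$. For $x,y,u,v\in\F_q$, the vector $\xi_1(x+u\vartheta,y+v\vartheta)$ lies in $U$ if and only if
\[x\tr\xi_1-u\tr\xi_0=\beta v,\qquad y\tr\xi_1-v\tr\xi_0=0.\]
If $\Tr_{q^n/q^2}(\xi)\neq0$, the solutions form a two-dimensional space which meets $y=v=0$ in dimension one, so $r=0$. If $\Tr_{q^n/q^2}(\xi)=0$, then $r=1$ for $\beta\neq0$ and $r=2$ for $\beta=0$. Hence $U$ is extremal precisely under the conditions in (IV).

The proof of Theorem \ref{main} is complete.\qed

\section{New linear sets of minimum size}
\label{new}

Type (III) occurs for every even $n\geq6$. Indeed, let $\F_q(a)=\F_{q^n}$ and
\begin{equation}
\label{example}
f(x)=\Tr_{q^n/q^2}(x)^q+a\Tr(ax).
\end{equation}
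This polynomial is self-adjoint, with image $\F_{q^2}+\F_qa$. For $j-i$ odd its Dickson matrix has entries $1+a^{q^i+q^j}$, so $\kappa_2=2$.

\begin{proposition}
The graph of \eqref{example} and the subspaces {\rm(IV)} and {\rm(V)} are not $\mathrm{\Gamma L}(2,q^n)$-equivalent to a subspace {\rm(I)} or {\rm(II)}.
\end{proposition}
\begin{proof}
A subspace (I) has two points of weights $t$ and $n-t$. If $t=n/2$, it also has the point $\la(1,\lambda)\ra$ of weight $t-1$. A subspace (II) has a point of weight greater than $n/2$, and its projection from this point lies in a one-dimensional space over a proper subfield.

The weights of the other subspaces were found in Section \ref{proof}. In (V) all weights are less than $n/2$. In (IV) the largest weight is $n/2$, and either it occurs only once or the weight $n/2-1$ does not occur. For \eqref{example} one point has weight $n-3$ and all others have weight at most $2$. The projection from this point is $\F_{q^2}+\F_qa$, which contains $1$ and a generator of $\F_{q^n}$.
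\end{proof}

Finally we show that the hypothesis $q>2$ is needed. For $n=7$ the only type available is (I), which has a point of weight at least $4$.

\begin{proposition}
\label{binary}
For $q=2$ and $n=7$ there is an extremal subspace all of whose points have weight at most $3$.
\end{proposition}
\begin{proof}
The elliptic curve $y^2+y=x^3+x$ over $\F_2$ has five rational points, and hence five line bundles of degree $3$. Let $\mathcal N_0$ be one of them, let $D$ be a place of degree $7$, and take a non-split extension
\[0\to\mathcal N_0\to\mathcal E\to\mathcal N_0^{-1}(D)\to0.\]
Evaluation at $D$ embeds the seven-dimensional space $H^0(\mathcal E)$ as a subspace $U$ of $\F_{2^7}^2$. All determinants $\det(u,v)$ with $u,v\in U$ lie in the image of $H^0(\mathcal O(D))$, which is a hyperplane of $\F_{2^7}$. So $U$ is equivalent to a Lagrangian subspace.

As the extension does not split, line subbundles of $\mathcal E$ have degree at most $3$. By the Riemann--Roch theorem, each line bundle $\mathcal N$ of degree $3$ maps non-trivially to $\mathcal E$, and so it is a subbundle. The quotient $\mathcal E/\mathcal N$ has degree $4<7$. Hence a section of $\mathcal E$ whose value at $D$ lies in $\mathcal N$ is a section of $\mathcal N$. This gives five distinct points of weight exactly $3$. Thus $U$ is strictly $\F_2$-linear and $\Theta(U)\geq15=2^4-1$. By Proposition \ref{identity}, $U$ is extremal and all other points have weight at most $2$.
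\end{proof}

\section*{Open problems}

\begin{enumerate}
\item Classify the solutions of \eqref{start} for $q=2$. They have self-adjoint multiples by Proposition \ref{symm}. Do exceptions to Theorem \ref{main} exist for infinitely many primes $n$?
\item For composite $n$, classify the subspaces $U$ of dimension $k<n$ with $|L_U|=q^{k-1}+1$.
\item Which values does $\Theta(U)$ take on Lagrangian subspaces? For prime $n$ this would determine all sizes of $Im\,(f(x)/x)$ below the bound of Theorem \ref{gap}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ball} S. Ball, The number of directions determined by a function over a finite field, \emph{J. Combin. Theory Ser. A} 104 (2003), 341--350.

\bibitem{BBBSSz} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme and T. Sz\H onyi, On the number of slopes of the graph of a function defined on a finite field, \emph{J. Combin. Theory Ser. A} 86 (1999), 187--196.

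\bibitem{BP} G. Bonoli and O. Polverino, $\F_q$-linear blocking sets in $\PG(2,q^4)$, \emph{Innov. Incidence Geom.} 2 (2005), 35--56.

\bibitem{Cs} B. Csajb\'ok, Functions determining $(q+3)/2$ directions over the finite field with $q$ elements, arXiv:2610.31516.

\bibitem{CMP} B. Csajb\'ok, G. Marino and O. Polverino, A Carlitz type result for linearized polynomials, arXiv:1804.03251.

\bibitem{DBV} J. De Beule and G. Van de Voorde, The minimum size of a linear set, arXiv:1804.07388.

\bibitem{DV} M. De Boeck and G. Van de Voorde, The weight distributions of linear sets in $\PG(1,q^5)$, arXiv:2006.04961.

\bibitem{Ham} Y.O. Hamidoune, An isoperimetric method in additive theory, \emph{J. Algebra} 179 (1996), 622--630.

\bibitem{HL} D.J. Hartfiel and R. Loewy, On matrices having equal corresponding principal minors, \emph{Linear Algebra Appl.} 58 (1984), 147--167.

\bibitem{JV} D. Jena and G. Van de Voorde, On linear sets of minimum size, arXiv:2005.10931.

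\bibitem{LS} L. Lov\'asz and A. Schrijver, Remarks on a theorem of R\'edei, \emph{Studia Sci. Math. Hungar.} 16 (1981), 449--454.

\bibitem{LP} G. Lunardon and O. Polverino, Blocking sets of size $q^t+q^{t-1}+1$, \emph{J. Combin. Theory Ser. A} 90 (2000), 148--158.

\bibitem{NPSZ} V. Napolitano, O. Polverino, P. Santonastaso and F. Zullo, Classifications and constructions of minimum size linear sets, arXiv:2201.02003.

\bibitem{Pepe} V. Pepe, On subspaces defining linear sets of maximum rank, arXiv:2403.01551.

\bibitem{Rado} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942), 83--89.

\bibitem{Sz} P. Sziklai, The linearity conjecture, arXiv:2610.30503.

\end{thebibliography}

\end{document}
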